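\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Residually finite actions and virtual freeness]{Residually finite actions, MF crossed products, and virtual freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Nowak proved that, for actions of free groups on zero-dimensional compact metrizable spaces, residual finiteness is equivalent to the MF property of the reduced crossed product. We extend this equivalence to all actions of virtually free groups on compact metrizable spaces. We then show that it characterizes virtual freeness among finitely presented groups which either are not large or have word problem solvable in time $2^{O(n)}$. These include all hyperbolic, automatic, CAT(0), and finitely presented linear groups. In contrast, the equivalence holds for continuum many finitely generated groups.
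\end{abstract}

\maketitle

\section{Introduction}

A separable $C^*$-algebra is MF if it embeds into $\prod_n M_{k_n}/\bigoplus_n M_{k_n}$ for some sequence $(k_n)$ \cite{BK}. For the reduced crossed product of an action $G\curvearrowright X$ there is a dynamical source of matrix approximations, namely finite $G$-sets which map to $X$ almost equivariantly and with almost dense image. Kerr and Nowak call an action with arbitrarily good models of this kind residually finite. Their main theorem \cite[Thm.\ 3.10]{KN} states that, when $G$ is free and $X$ is zero-dimensional,
\[
G\curvearrowright X \text{ is residually finite} \quad\Longleftrightarrow\quad C(X)\rtimes_\lambda G \text{ is MF}. \tag{$*$}
\]
It builds on the theorem of Haagerup and Thorbj{\o}rnsen that $C^*_\lambda(F_r)$ is MF \cite{HT}. For $G=\Zb$ the equivalence holds in every dimension by work of Pimsner \cite{Pim}.

Subsequent work has mostly kept the group free and enlarged the coefficient algebra. The MF property was shown to be equivalent to stable finiteness for AF coefficients by Rainone \cite{Rai}, and for AH coefficients of real rank zero by Rainone and Schafhauser \cite{RS}. Beyond real rank zero, Schafhauser treated traces and minimal actions \cite{Sch17,Sch20}.

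Some restriction on the group is needed in $(*)$. A minimal subsystem of an aperiodic $\Zb^2$-subshift of finite type \cite{Berger} is not residually finite, while its crossed product is AF-embeddable by a theorem of Lin \cite{Lin}. This argument relies on amenability. Nonabelian free groups also have subshifts of finite type without finite orbits, so aperiodicity alone does not contradict $(*)$.

Our aim is to determine the groups for which $(*)$ holds. We first prove it for every countable virtually free group and every compact metrizable space (Theorem~\ref{T-vf}). The main result adds a converse (Theorem~\ref{T-main}). \emph{Let $G$ be a finitely presented group which is not large, or whose word problem is solvable in time $2^{O(n)}$. Then $(*)$ holds for all actions of $G$ on compact metrizable spaces, or just for all actions on the Cantor set, if and only if $G$ is virtually free.} Here a group is large if a subgroup of finite index maps onto $F_2$.

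The first alternative covers finitely presented amenable groups and finitely presented Kazhdan groups. The second covers automatic groups, and so hyperbolic groups \cite{Eps}, as well as finitely presented linear groups \cite{LZ,Sim}. It also covers CAT(0) groups, in which a trivial word of length $n$ can be contracted through words of length $O(n)$. We have not been able to prove the converse for every finitely presented group (see Problem~\ref{Q-fp}). For finitely generated groups it is false: $(*)$ holds for continuum many amenable ones and continuum many nonamenable ones (Theorem~\ref{T-exotic}).

To refute $(*)$ for a group we construct an equivariant embedding $C(X)\to M_2(C(Z))$ in which the action on $Z$ is residually finite and the action on $X$ is not. The model to keep in mind is a bit which is constant along a long loop except that it flips once. No such bit exists, but a slowly rotating rank-one projection almost does the job. The rotation is that of Berg's technique \cite{Berg}. The difficulty is to force, by finitely many local rules, that a long path really closes up. We achieve this by making a ball count its own vertices. The count is compared with the output of a computation which runs on balls already known to be correct. Arithmetic by local carries comes from Kari's tiles \cite{Kari}, and related counts on horospheres appear in \cite{CGR}. Computations which certify the next scale of their own support are familiar from \cite{DRS}.

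Section~\ref{S-rf} collects general facts and Section~\ref{S-vf} treats virtually free groups. Section~\ref{S-rules} reduces the converse to a problem about local rules and solves it for groups which are not large. Large groups are handled in Section~\ref{S-large}, and the main theorem is deduced in Section~\ref{S-fp}. Section~\ref{S-exotic} contains the infinitely presented examples.

All groups are countable and discrete, all spaces acted upon are compact and metrizable unless they are Cayley graphs, and all actions are continuous. We write $\alpha_s(f)(x)=f(s^{-1}x)$ for the induced action on functions and $u_s$ for the canonical unitaries in $C(X)\rtimes_\lambda G$. Groups act trivially on $M_2$, and $Q_\theta\in M_2$ is the projection onto the span of $(\cos\theta,\sin\theta)$. MF algebras are stably finite, and the MF property passes to subalgebras, matrix algebras, inductive limits, and separable subalgebras of products \cite{BK}. Numbered references to \cite{KN} follow its preprint version.

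\section{Residually finite actions}\label{S-rf}

\begin{definition}[{\cite[Defn.\ 2.1]{KN}}]
An action of $G$ on a compact metric space $(X,d)$ is {\it residually finite} if for every finite $F\subseteq G$ and $\varepsilon>0$ there are a finite $G$-set $E$ and a map $\zeta:E\to X$ with $\varepsilon$-dense image such that $d(\zeta(sz),s\zeta(z))<\varepsilon$ for all $z\in E$ and $s\in F$.
\end{definition}

It suffices to take $F$ inside a generating set. By forming disjoint unions, it also suffices to approximate one point of $X$ at a time \cite[Prop.\ 2.2]{KN}. Residual finiteness clearly passes to factors and finite products.

\begin{lemma}\label{L-embed}
An action $G\curvearrowright X$ is residually finite if and only if there are finite $G$-sets $E_n$ and a unital equivariant embedding $C(X)\to\prod_n C(E_n)/\bigoplus_n C(E_n)$.
\end{lemma}

\begin{proof}
Increasingly good models $\zeta_n:E_n\to X$ give the embedding $f\mapsto(f\circ\zeta_n)_n$. Conversely, let $\Phi$ be an embedding and regard $X$ as a subset of $[0,1]^\Nb$. Lifting the images of the coordinate functions gives maps $\zeta_n:E_n\to[0,1]^\Nb$ such that $(f\circ\zeta_n)_n$ represents $\Phi(f|_X)$ for all $f\in C([0,1]^\Nb)$. Taking $f$ to be the distance to $X$, we see that the $\zeta_n$ can be perturbed to take values in $X$. Equivariance gives $\max_z d(\zeta_n(sz),s\zeta_n(z))\to0$ for each $s$. Injectivity shows that each nonempty open set meets $\zeta_n(E_n)$ for infinitely many $n$.
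\end{proof}

\begin{lemma}\label{L-index}
An action $G\curvearrowright X$ is residually finite if its restriction to a subgroup $H$ of finite index is residually finite.
\end{lemma}

\begin{proof}
Let $t_1=e,t_2,\dots,t_m$ represent the left cosets of $H$, and let $\zeta:E\to X$ be a model for $H$. Let $G$ act on the pairs $(t_i,z)$ by $s(t_i,z)=(t_j,hz)$, where $st_i=t_jh$ with $h\in H$. Put $\zeta'(t_i,z)=t_i\zeta(z)$. The error at $s$ is $d(t_j\zeta(hz),t_jh\zeta(z))$, which is small by uniform continuity when $\zeta$ is good enough.
\end{proof}

\begin{lemma}\label{L-MF}
Let $G$ be a residually finite group with an amenable normal subgroup $N$ such that $G/N$ is virtually free. Then every residually finite action of $G$ has an MF reduced crossed product.
\end{lemma}

\begin{proof}
The conclusion holds whenever $G$ is exact and $C^*_\lambda(G)$ is MF (\cite[Prop.\ 3.3, Thm.\ 3.4]{KN}, \cite[Thm.\ 3.9]{RS}). Our group is exact, being an extension of exact groups \cite{BO}. The algebra $C^*_\lambda(G/N)$ embeds into a matrix algebra over the reduced $C^*$-algebra of a free group, and so is MF by \cite{HT}.

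Choose a decreasing sequence of finite-index normal subgroups $N_n$ of $G$ with trivial intersection. Since $N$ is amenable, each representation $\lambda_{G/N_n}\otimes\lambda_{G/N}$ is weakly contained in $\lambda_G$. This gives a homomorphism $C^*_\lambda(G)\to\prod_n M_{[G:N_n]}\otimes C^*_\lambda(G/N)$. It is injective because the canonical traces on the factors converge to the faithful canonical trace of $C^*_\lambda(G)$. Hence $C^*_\lambda(G)$ is MF.
\end{proof}

\section{Stable finiteness and virtually free groups}\label{S-vf}

A {\it transition system} is a tuple $\cT=(A,a_0,R_1,\dots,R_r)$, where $A$ is a finite set, $a_0\in A$, and $R_k\subseteq A\times A$. A group with generators $s_1,\dots,s_r$ {\it realizes} $\cT$ if it acts on a finite set $E$ admitting a map $\zeta:E\to A$ with $a_0\in\zeta(E)$ and $(\zeta(z),\zeta(s_kz))\in R_k$ for all $z$ and $k$.

Suppose that such a group acts on $(X,d)$, and let $x_0\in X$ and $\varepsilon>0$. Choose $0<\eta\le\varepsilon/3$ so that $d(x,x')\le\eta$ implies $d(s_kx,s_kx')<\varepsilon/3$ for all $k$. Choose a finite set $A\subseteq X$ containing $x_0$ such that the open $\eta$-balls $B_a$ about its points cover $X$. We write $\cT(x_0,\varepsilon)$ for the transition system with $a_0=x_0$ and $R_k=\{(a,b):d(s_ka,b)<\varepsilon\}$.

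\begin{lemma}\label{L-transition}
The action is residually finite if and only if the group realizes every $\cT(x_0,\varepsilon)$.
\end{lemma}

\begin{proof}
A realization is an $\varepsilon$-model for the generators whose image contains $x_0$. Conversely, take an $\eta$-model and compose it with a map sending each $x\in X$ to some $a$ with $x\in B_a$, choosing $a=x_0$ when possible.
\end{proof}

The passage from rational weights to permutations in the next proof is well known \cite{Bow}, \cite[Lemma 5.1]{KN}.

\begin{lemma}\label{L-Farkas}
If $F_r$ does not realize $\cT$, then there are functions $f_k,g_k:A\to\Zb_{\ge0}$ such that $g_k(b)\le f_k(a)$ for all $(a,b)\in R_k$ and $1_{\{a_0\}}+\sum_kf_k\le\sum_kg_k$.
\end{lemma}

\begin{proof}
Consider the equations
\[
\sum_b w_k(a,b)=w(a),\qquad \sum_a w_k(a,b)=w(b),\qquad w(a_0)=1
\]
in nonnegative rational unknowns $w(a)$ for $a\in A$ and $w_k(a,b)$ for $(a,b)\in R_k$. Suppose that there is a solution. Clear denominators, take $w(a)$ points over each $a$, and let the $k$th generator send $w_k(a,b)$ of the points over $a$ to points over $b$. This realizes $\cT$. So there is no solution, and Farkas' lemma provides rational $f_k,g_k$ satisfying the stated inequalities. Multiply them by a common denominator and add a common constant.
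\end{proof}

The following lemma extends Pimsner's construction of an isometry from a compressed open set. It uses the scaling elements of Blackadar and Cuntz \cite{BC} and a standard isomorphism of Hilbert modules (compare \cite{RT}).

\begin{lemma}\label{L-isometry}
Let $G\curvearrowright X$ be an action. Suppose that there are $s_1,\dots,s_N\in G$ and open sets $U_0,\dots,U_N,V_1,\dots,V_N$ such that $U_0\ne\emptyset$, $\overline{V_j}\subseteq s_jU_j$ for $j\ge1$, and $\sum_{j=0}^N1_{U_j}\le\sum_{j=1}^N1_{V_j}$. Then $M_N(C(X)\rtimes_\lambda G)$ contains a nonunitary isometry.
\end{lemma}

\begin{proof}
Let $f,g\in C(X)$ be nonnegative with cozero sets $U,V$. The formula
\[
(\xi,\xi')\mapsto(f^2+g^2)^{-1/2}(f\xi+g\xi',\,f\xi'-g\xi)
\]
defines an isomorphism $C_0(U)\oplus C_0(V)\to C_0(U\cup V)\oplus C_0(U\cap V)$ of Hilbert $C(X)$-modules. By repeating this operation we can make any finite list of open sets decreasing without changing the sum of the indicator functions. The hypothesis therefore gives a module map
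\[
\Phi:\bigoplus_{j=0}^NC_0(U_j)\to\bigoplus_{j=1}^NC_0(V_j)\subseteq C(X)^N
\]
which preserves inner products.

Choose $h_j\in C_0(U_j)$ with $0\le h_j\le1$, such that $h_0\neq0$ and $h_j=1$ on $s_j^{-1}V_j$ for $j\ge1$. Regard $h_j$ as an element of the $j$th summand. Let $z\in M_N(C(X))$ have columns $\Phi(h_1),\dots,\Phi(h_N)$, and put
\[
p=\diag(h_1^2,\dots,h_N^2),\quad u=\diag(u_{s_1},\dots,u_{s_N}),\quad v=u^*z,\quad \xi=u^*\Phi(h_0).
\]
Then $v^*v=p$, $v^*\xi=0$, and $\xi\ne0$. Since $upu^*$ acts as the identity on the range of $\Phi$, we also have $pv=v$ and $p\xi=\xi$. Hence $v+(1-p)^{1/2}$ is an isometry whose adjoint annihilates $\xi$.
\end{proof}

\begin{proposition}\label{P-cover}
Suppose that $C(X)\rtimes_\lambda G$ is stably finite, and let $\Lambda\to G$ be a homomorphism with $\Lambda$ virtually free. Then the resulting action $\Lambda\curvearrowright X$ is residually finite.
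\end{proposition}

\begin{proof}
By Lemma~\ref{L-index} we may assume that $\Lambda$ is free. Actions of a free factor extend to the whole group, so we may assume that $\Lambda=F_r$ with $r$ finite. Let $s_1,\dots,s_r\in G$ be the images of the generators. Suppose that $F_r$ does not realize some $\cT(x_0,\varepsilon)$, and take $f_k,g_k$ from Lemma~\ref{L-Farkas}. For $l\ge1$ define open sets
\[
U_{k,l}=X\setminus\bigcup_{f_k(a)<l}\overline{B_a},\qquad V_{k,l}=\bigcup_{g_k(b)\ge l}B_b ,
\]
which are empty for large $l$. If $x\in\overline{B_a}$ and $s_kx\in\overline{B_b}$ then $(a,b)\in R_k$, so that $g_k(b)\le f_k(a)$. Thus $\overline{V_{k,l}}\subseteq s_kU_{k,l}$. Given $x\in X$, choose $a$ with $x\in B_a$, taking $a=x_0$ when possible. Then
\[
1_{B_{x_0}}(x)+\sum_{k,l}1_{U_{k,l}}(x)\le1_{\{x_0\}}(a)+\sum_kf_k(a)\le\sum_kg_k(a)\le\sum_{k,l}1_{V_{k,l}}(x).
\]
Lemma~\ref{L-isometry} now contradicts stable finiteness.
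\end{proof}

\begin{theorem}\label{T-vf}
Let $G$ be a virtually free group acting on a compact metrizable space $X$. Then the following are equivalent:
\begin{enumerate}
\item the action is residually finite,
\item $C(X)\rtimes_\lambda G$ is MF,
\item $C(X)\rtimes_\lambda G$ is stably finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{L-MF} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) holds for all separable $C^*$-algebras, and Proposition~\ref{P-cover} gives (3)$\Rightarrow$(1).
\end{proof}

\section{Local rules and twisted solutions}\label{S-rules}

\begin{definition}
A {\it system of local rules} on an infinite group $H$ consists of a finite set $I$, a distinguished index $i_0\in I$, and finitely many polynomials $P$ in noncommuting variables indexed by $I\times H$. For a family $y=(y_i)_{i\in I}$ of functions on $H$, we write $P[y](g)$ for the value of $P$ at $(y_i(gs))_{i,s}$.

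A {\it periodic solution} is a family of functions $y_i:H\to\{0,1\}$ factoring through a finite quotient of $H$, such that $y_{i_0}\ne0$ and $P[y]=0$ for each rule $P$.

A {\it twisted solution} is a sequence of families $y_n=(y_{i,n})_{i\in I}$ of finitely supported functions from $H$ to the projections of $M_2$, such that $y_{i_0,n}\ne0$ and
\[
\sup_g\|P[y_n](g)\|\to0,\qquad\sup_g\|[y_{i,n}(g),y_{j,n}(gs)]\|\to0
\]
for each rule $P$, all $i,j\in I$, and all $s\in H$.
\end{definition}

A labelling of $H$ by a finite alphabet with a blank symbol will be recorded by the indicator functions of the other symbols. Forbidding a finite pattern is then a polynomial rule. Data which take only the values $0$ and $1$ in a twisted solution will be called {\it scalar}.

\begin{proposition}\label{P-twist}
Let $G$ be residually finite. Suppose that a system of local rules on an infinite subgroup of $G$ has a twisted solution but no periodic solution. Then there are free actions of $G$ on Cantor sets $X$ and $Z$ and a unital equivariant embedding $C(X)\to M_2(C(Z))$, such that $G\curvearrowright Z$ is residually finite and $G\curvearrowright X$ is not.
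\end{proposition}

\begin{proof}
The rules have no constant terms, since the twisted solution is finitely supported. It therefore extends by zero to a twisted solution on $G$. A periodic solution on $G$ would restrict, after a translation, to one on the subgroup. So we may assume that the subgroup is $G$.

Take finite sets $e\in K_1\subseteq K_2\subseteq\cdots$ with union $G$, and let $A_n$ be the union of the supports of the $y_{i,n}$. Choose a finite quotient $q_n:G\to E_n$ which is injective on $A_nK_n^{-1}K_n$. Define $\bar y_{i,n}(q_n(g))=y_{i,n}(g)$ for $g\in A_n$, and let $\bar y_{i,n}$ vanish elsewhere on $E_n$. For each $x\in E_n$ there is a $g\in G$ with
\[
\bar y_{i,n}(xq_n(s))=y_{i,n}(gs)\qquad(i\in I,\ s\in K_n).
\]
Indeed, if $xq_n(K_n)$ meets $q_n(A_n)$ we lift $x$ to $A_nK_n^{-1}$, and otherwise we take any $g\notin A_nK_n^{-1}$.

Let $G$ act on $E_n$ by $s\cdot x=xq_n(s)^{-1}$, and put $B=\prod C(E_n)/\bigoplus C(E_n)$. The sequences $(\bar y_{i,n})_n$ define projections $p_i\in M_2(B)$ with $p_{i_0}\neq0$. Their translates commute and satisfy $P((\alpha_s(p_i))_{i,s})=0$ for each rule $P$. Let $C(X)$ be the unital $C^*$-algebra generated by these translates. Since $B$ is the closed span of its projections, the matrix entries of the $p_i$ lie in a unital invariant subalgebra $C(Z)\subseteq B$ generated by countably many projections. Both spaces are zero-dimensional, and $G\curvearrowright Z$ is residually finite by Lemma~\ref{L-embed}.

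Suppose that $G\curvearrowright X$ is residually finite, and embed $C(X)$ into some $\prod C(E_n')/\bigoplus C(E'_n)$ by Lemma~\ref{L-embed}. Lift each $p_i$ to functions $f_{i,n}:E'_n\to\{0,1\}$. The functions $P((\alpha_s(f_{i,n}))_{i,s})$ tend uniformly to zero and take values in a fixed finite set, so they vanish for large $n$. Choose such an $n$ for which there is a $z\in E_n'$ with $f_{i_0,n}(z)=1$. Then $y_i(g)=f_{i,n}(g^{-1}z)$ is a periodic solution, a contradiction.

Finally, replace $X$ and $Z$ by their products with $\varprojlim G/N_n$, where the $N_n$ are decreasing finite-index normal subgroups with trivial intersection. The action on this Cantor set is free and residually finite.
\end{proof}

For the rest of this section $H$ is a one-ended finitely presented group. We call a finite symmetric generating set $S\not\ni e$ {\it triangular} if the relations of length at most three present $H$. The nontrivial elements in a sufficiently large ball for any finite generating set form such a set. Fix a triangular $S$ and consider the Cayley graph with edges $(g,gs)$. We write $|g|$ for word length, $B_i$ for the ball of radius $i$ about $e$, and $H_i$ for the sphere. The following fact is standard (compare \cite{BB}).

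\begin{lemma}\label{L-spheres}
Let $i\ge1$ and let $U$ be a component of $H\setminus B_{i-1}$. Then $U\cap H_i$ is connected, and so is the set of its neighbours in $H_{i-1}$. If $U$ is finite then $U\subseteq B_{2i-2}$.
\end{lemma}

\begin{proof}
Both $U$ and its complement are connected. Suppose that the edges between them are divided into two nonempty classes so that no triangle contains an edge of each. The indicator of one class is then a cocycle modulo $2$. Some loop crosses each class exactly once, which contradicts triangularity. Hence any two of these edges are joined by a chain of such edges in which consecutive terms share a triangle. This proves the first assertion.

Every vertex $v$ lies on a bi-infinite geodesic. If $v\in U$ and $U$ is finite, both rays from $v$ meet $B_{i-1}$, so that $2(|v|-i+1)\le2(i-1)$.
\end{proof}

We call the components of the spheres {\it shells}. By the lemma, a shell in $H_i$ with $i\geq 1$ is adjacent to a unique shell in $H_{i-1}$, of which we call it a {\it child}. Since $H$ is one-ended, each $H_i$ contains exactly one shell $O_i$ with infinitely many descendants, the {\it outer shell}. Every geodesic ray from $e$ passes through all the $O_i$.

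\begin{proposition}\label{P-notlarge}
If $H$ is not large, then some system of local rules on $H$ has a twisted solution but no periodic solution.
\end{proposition}

\begin{proof}
For $k\in\{1,2\}$ and $\epsilon\in\{0,1\}$ the unknowns are functions $o_k$ on vertices and functions $b_k^\epsilon,j_k^\epsilon,f$ on directed edges. The distinguished unknown is $o_1$. Put $c_k^\epsilon(u,v)=b_k^\epsilon(u,v)-b_k^\epsilon(v,u)$. The rules are as follows, with sums taken over the neighbours $v$ of $u$:
\begin{enumerate}
\item each $c_k^\epsilon$ sums to zero around every triangle,
\item $c_1^\epsilon(u,v)c_2^{\epsilon'}(u,v')=0$, and $c_k^\epsilon(u,v)j_l^{\epsilon'}(u,v)=0$ for $k\ne l$,
\item $\sum_v(j_k^\epsilon(u,v)-j_k^\epsilon(v,u))=0$,
\item $\sum_{v,\epsilon}c_k^\epsilon(u,v)j_k^\epsilon(u,v)=o_k(u)$,
\item $\sum_v(f(u,v)-f(v,u))=o_1(u)-o_2(u)$.
\end{enumerate}

We first construct a twisted solution. Fix a bi-infinite geodesic $(v_i)$ with $v_0=e$. Given $n$, let $\gamma$ be the directed cycle formed by $v_{-n},\dots,v_n$ and a simple path in $O_n$ from $v_n$ to $v_{-n}$. Define
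\begin{align*}
b_1^\epsilon(u,v)&=Q_{\epsilon\pi/2}&&\text{if $u\in v_{-n}B_n$ and $v\notin v_{-n}B_n$},\\
j_1^\epsilon(u,v)&=Q_{(\epsilon+|u|/n)\pi/2}&&\text{if $(u,v)$ is an edge of $\gamma$},
\end{align*}
with value zero otherwise, and let $o_1$ be the scalar indicator of $e$. Define the data with $k=2$ by translating these by an element $h$ which moves their support to distance more than $n+2$ from itself. Let $f$ be the scalar indicator of a geodesic from $e$ to $h$.

Rules (1), (2), and (5) hold exactly, and (3) holds to within $\pi/2n$. Rule (4) holds exactly, because the edges of $\gamma$ which enter or leave $v_{-n}B_n$ are $(v_0,v_1)$ and some edges in $O_n$, and on the latter the two projections are orthogonal. The values of the $j_1^\epsilon$ at vertices within distance $R$ of each other commute up to $O(R/n)$. They are diagonal except at the vertices $v_i$. If $v_i$ is within distance $R$ of an edge leaving $v_{-n}B_n$ then $|i|\le R+1$, and so the value there is diagonal up to $O((R+1)/n)$. Thus we have a twisted solution.

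Now suppose that there is a periodic solution, invariant under a finite-index normal subgroup $N$. Write $\langle c,j\rangle$ for the sum of $cj$ over the directed edges of the finite quotient graph. By (5), the functions $o_1$ and $o_2$ have the same positive sum over $H/N$. By (4) we can choose $\epsilon_1,\epsilon_2$ so that $c_k=c_k^{\epsilon_k}$ and $j_k=j_k^{\epsilon_k}$ satisfy $\langle c_k,j_k\rangle\ne0$. By (2), $\langle c_k,j_l\rangle=0$ for $k\ne l$.

Let $x_1,x_2$ be a basis of $F_2$. By (1), (2), and triangularity, there is a map $\psi:H\to F_2$ with $\psi(e)=e$ and $\psi(v)=\psi(u)x_1^{c_1(u,v)}x_2^{c_2(u,v)}$ for every edge $(u,v)$. Invariance gives $\psi(gu)=\psi(g)\psi(u)$ for $g\in N$, so $\psi|_N$ is a homomorphism. By (3), each $j_l$ is a sum of directed cycles in the quotient graph. Hence $(\langle c_1,j_l\rangle,\langle c_2,j_l\rangle)$ lies in the image of $\psi(N)$ in the abelianization $\Zb^2$. These two vectors are independent, so $\psi(N)$ is a noncyclic free group and $H$ is large.
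\end{proof}

\section{Large groups}\label{S-large}

In this section $H$ is a one-ended finitely presented group which maps onto $F_2$ and whose word problem is solvable in time $2^{O(n)}$.

Choose a finite generating set consisting of lifts of a basis of $F_2$ and elements of the kernel. Let $S$ consist of the nontrivial elements in its ball of radius $\ell$, where $\ell$ is so large that $S$ is triangular. Let $a,b\in S$ be the $\ell$th powers of the two lifts. Each element of $S$ has length at most $\ell$ in $F_2$, and therefore \emph{every reduced word in $a^{\pm1},b^{\pm1}$ is an $S$-geodesic}. Put
\[
\kappa=|S|,\qquad m=16\kappa^2,\qquad W=m^3,\qquad T=2m^2 .
\]

\begin{definition}
A {\it tally} consists of a set $V\subseteq H$ together with the following data:
\begin{enumerate}
\item a {\it parity} $V\to\Zb/2\Zb$, an edge being called {\it level} if its ends lie in $V$ and have the same parity,
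\item a partially defined map $p:V\to V$ such that $p(v)$ is a neighbour of $v$ of opposite parity,
\item functions $t:V\to\{0,\dots,T\}$ and $\sigma:V\to\{0,\dots,2W\}$, and an antisymmetric function $\phi$ from the directed level edges to $\{-m,\dots,m\}$.
\end{enumerate}
We require that at every $v\in V$
\begin{equation}\label{E-tally}
mt(v)+\sigma(v)+\sum_w\phi(v,w)\le W+\sum_{p(u)=v}t(u).
\end{equation}
\end{definition}

One may think of each vertex as owning $W$ tokens. It can pass tokens along level edges, display $\sigma(v)$ of them, and exchange them at the rate of $m$ to one for tokens at $p(v)$. The next lemma says that a certain display is possible, but only if all of the outer shells up to a given radius contribute.

\begin{lemma}\label{L-tally}
There are integers $n_0\geq20$ and $d_0$, and words $d^{(n)}=d^{(n)}_1\cdots d^{(n)}_n$ over $D=\{0,\dots,m-1\}$ for $n\ge n_0$, computable in time $2^{O(n)}$, with the following properties. Let $(r_i)_{i\ge0}$ be a geodesic ray from $e$. Say that a tally {\rm displays} $d^{(n)}$ if $p(e)$ is undefined, $\sigma(e)=d_0$, and $p(r_i)=r_{i-1}$ and $\sigma(r_i)=d^{(n)}_i$ for $1\le i\le n$.
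\begin{enumerate}
\item Some tally with $B_n\subseteq V\subseteq B_{4n}$ and parity $|v|\bmod2$ displays $d^{(n)}$.
\item In every tally which displays $d^{(n)}$, each $O_i$ with $i\le n$ is contained in $V$ and has constant parity. In particular it is connected by level edges.
\end{enumerate}
\end{lemma}

\begin{proof}
A shell $C$ which is not outer has finitely many descendants, so we can define recursively
\[
\tau(C)=\Big\lfloor\frac1m\Big(W|C|+\sum_{C'}\tau(C')\Big)\Big\rfloor,
\]
where $C'$ ranges over the children of $C$. Put $w_i=W|O_i|+\sum\tau(C')$, the sum being over the children of $O_i$ other than $O_{i+1}$. The children of $C$ have at most $\kappa|C|$ vertices in all, and $\kappa(T+m)\le W$. It follows by induction that $\tau(C)\le T|C|$, and hence that $w_i\le2W\kappa^i$. Define
\[
\Theta_n=\sum_{i=0}^{2n}w_im^{-i},\qquad\Theta=\sum_{i=0}^\infty w_im^{-i}.
\]
Choose $n_0\geq20$ so that $\lfloor\Theta_n\rfloor$ has a constant value $d_0$ for $n\ge n_0$. Let $d^{(n)}$ consist of the first $n$ digits after the point in the terminating base $m$ expansion of $\Theta_n$. Since $(\kappa/m)^2\le1/m$, we have
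\begin{equation}\label{E-error}
\Theta-d_0-\sum_{i=1}^nd^{(n)}_im^{-i}\le m^{-n}+4W(\kappa/m)^{2n+1}<\tfrac12Wm^{-n}.
\end{equation}
By Lemma~\ref{L-spheres}, the shells involved in $\Theta_n$ lie in $B_{4n}$. The graph $B_{4n}$ can be constructed in time $2^{O(n)}$, and $O_i$ is recognized as the shell containing $a^i$. Thus $d^{(n)}$ is computable in time $2^{O(n)}$.

(1). Let $V$ be the complement of the infinite component of $H\setminus B_{2n}$. Define $p$ on $V\setminus\{e\}$ so that $|p(v)|=|v|-1$ and $p(r_i)=r_{i-1}$. We treat the shells in $V\setminus\{e\}$ in order of decreasing radius. In each choose a rooted spanning tree, taking $r_i$ as the root in $O_i$, and work from its leaves to its root. A vertex $v$ holds $W+\sum_{p(u)=v}t(u)$ tokens in addition to those passed to it in the spanning tree. Divide the total by $m$, and let $t(v)$ be the quotient. Use $\phi$ to pass the remainder one step towards the root or, if $v$ is the root, let $\sigma(v)$ be the remainder. All other values of $\phi$ and $\sigma$ on the shell are zero. Then $t(v)\le(W+\kappa T+\kappa m)/m\le T$. Finally put $t(e)=0$ and let $\sigma(e)$ be the right side of \eqref{E-tally} at $e$.

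Write $t(C)$ for the sum of $t$ over $C$. By induction $t(C)=\tau(C)$ for the shells in $V$ which are not outer. Hence $mt(O_i)+\sigma(r_i)=w_i+t(O_{i+1})$ for $0\le i\le2n$, where $t(O_{2n+1})$ is read as zero. It follows that $\sum_{i\le 2n}\sigma(r_i)m^{-i}=\Theta_n$. Since $\sigma(r_i)<m$ for $i\geq1$, the tally displays $d^{(n)}$.

(2). Let $J$ be the set of $v\in V$ such that $p^{|v|}(v)$ is defined and equals $e$. It contains $r_0,\dots,r_n$. The parity of $v\in J$ differs from that of $e$ by $|v|$, so it suffices to show that $O_i\subseteq J$ for $i\le n$. We will use three observations. If $v\in J\setminus\{e\}$ then $p(v)\in J$ and $|p(v)|=|v|-1$. If $p(u)\in J$ and $|u|=|p(u)|+1$ then $u\in J$. A level edge with both ends in $J$ lies within a shell.

For a shell $C\subseteq H_i$ let $\nu(C)$ be the number of edges from $C\cap J$ to $H_{i-1}\setminus J$, with $\nu(O_0)=0$. Sum \eqref{E-tally} over $C\cap J$. The values of $\phi$ on edges within $J$ cancel. An edge to a vertex outside $J$ contributes at most $m$ if that vertex lies in $H_{i+1}$, and at most $T$ otherwise. Therefore, with $C'$ ranging over the children of $C$,
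\begin{align*}
mt(C\cap J)+\sigma(C\cap J)\le{}&W|C\cap J|+\sum_{C'}\big(t(C'\cap J)+\kappa m|C'\setminus J|\big)\\
&+\kappa T|C\setminus J|+T\nu(C).
\end{align*}
Define the integer $t^*(C)=t(C\cap J)+\kappa m|C\setminus J|-T\nu(C)$. We have $\sum_{C'}\nu(C')\le\kappa|C\setminus J|$ and $\kappa m^2+2\kappa T\le W/2$, so the last inequality gives
\[
mt^*(C)+\sigma(C\cap J)+\tfrac12W|C\setminus J|\le W|C|+\sum_{C'}t^*(C').
\]
By induction and integrality, $t^*(C)\le\tau(C)$ whenever $C$ is not outer. Consequently
\[
mt^*(O_i)+\sigma(O_i\cap J)+\tfrac12W|O_i\setminus J|\le w_i+t^*(O_{i+1}).
\]
Multiply by $m^{-i}$ and sum over $i\ge0$. Since $t^*(O_0)\ge0$ and $|t^*(O_i)|=O(\kappa^i)$, we obtain
\[
d_0+\sum_{i=1}^nd_i^{(n)}m^{-i}+\tfrac12W\sum_{i=0}^\infty|O_i\setminus J|\,m^{-i}\le\Theta .
\]
By \eqref{E-error}, $O_i\setminus J$ is empty for $i\le n$.
\end{proof}

A tally displaying $d^{(n)}$ thus provides $n$ channels, the shells $O_1,\dots,O_n$, along which a word can be copied from one ray to another. We will use these to run a computation which checks $d^{(n+1)}$.

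Let $\delta^{(n)}$ be the word over $D^2$ whose $i$th letter is $(d^{(n)}_i,d^{(n)}_{n+1-i})$. By a theorem of Chandra, Kozen, and Stockmeyer \cite{CKS}, the languages decidable in time $2^{O(n)}$ are those accepted by alternating Turing machines in linear space. Fix such a machine for $\{\delta^{(n)}:n\ge n_0\}$. We may assume that it has one tape and that each nonhalting configuration has a first and a second successor. By tape compression we may also assume that the configurations arising from an input of length $n+1$ are words of length $n$. Recall that an input is accepted exactly when its initial configuration is the root of a finite tree of configurations in which a universal configuration is followed by both of its successors, an existential one is followed by at least one, and all leaves are accepting.

A {\it label} of length $n$ is a pair whose first entry is a word $\delta$ of length $n$ over $D^2$. Its second entry is a word $\delta'$ of length $n+1$ over $D^2$, or a configuration $c$ of length $n$, or the symbol $\infty$. The label is called {\it main}, {\it working}, or {\it final} accordingly. We code labels of length $n$ by words of length $n$ over a finite alphabet $\Sigma$, storing the last two letters of $\delta'$ in one position and showing the kind of the label in every letter. A label is {\it correct} if $n\geq n_0$ and $\delta=\delta^{(n)}$, and {\it terminal} if its second entry is an accepting configuration. Define relations $\to_a$ and $\to_b$ on labels as follows.
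\begin{itemize}
\item A main label $(\delta,\delta')$ is related by $\to_a$ to $(\delta,c)$, where $c$ is the initial configuration on input $\delta'$. It is related by $\to_b$ to every main or final label with first entry $\delta'$.
\item A working label $(\delta,c)$ with $c$ nonhalting is related to labels $(\delta,c')$ with $c'$ a successor of $c$. If $c$ is universal then $\to_a$ requires the first successor and $\to_b$ the second. If $c$ is existential then both relations allow either.
\item A final label $(\delta,\infty)$ is related by both relations to the terminal labels with first entry $\delta$.
\end{itemize}
Related labels differ in length by at most one. Each relation is recognized by a finite automaton which reads the two words side by side, aligned at either end.

A {\it labelled tree} is a finite rooted tree of labels in which the root has label $u_0=(\delta^{(n_0)},\delta^{(n_0+1)})$, the leaves have terminal labels, and every other node has an $a$-child and a $b$-child. A node which is not a leaf is {\it valid} if its label is related by $\to_a$ and $\to_b$ to those of the respective children.

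\begin{lemma}\label{L-tree}
\begin{enumerate}
\item For each $n>n_0$ there is a labelled tree in which all labels are correct, all nodes other than leaves are valid, and there is exactly one final label, this label having length $n$.
\item Suppose that in a labelled tree every node with a correct label is a leaf or is valid. Then the tree has a correct final label.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), label the branch of $b$-children by $(\delta^{(j)},\delta^{(j+1)})$ for $n_0\le j<n$ and then by $(\delta^{(n)},\infty)$. Attach accepting computation trees at the $a$-children of the main labels, and two leaves at the final label.

For (2), consider a node with a correct main label $(\delta^{(j)},\delta')$, such as the root. It is valid. By induction on depth, all labels in the subtree at its $a$-child have first entry $\delta^{(j)}$, and so all nodes of this subtree are leaves or are valid. The subtree is therefore an accepting computation on input $\delta'$, which means that $\delta'=\delta^{(j+1)}$. Thus the $b$-child has a correct label which is main or final. Since the tree is finite, we eventually reach a final label.
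\end{proof}

\begin{proposition}\label{P-large}
Some system of local rules on $H$ has a twisted solution but no periodic solution.
\end{proposition}

\begin{proof}
We impose the following conditions on a labelling of $H$.

(R1) Some directed edges of the forms $(g,ga)$ and $(g,gb)$ are marked. The ends of the marked edges are divided into {\it origins}, {\it cells}, and {\it junctions}. An origin has no incoming marked edge and one outgoing one. A cell has one of each. A junction has one incoming marked edge and either none or two outgoing ones. A marked edge leaving an origin or a junction enters a cell. We call a maximal directed path of cells a {\it segment}.

(R2) Each segment carries a label, with one letter in each cell, written either along or against the direction of the edges. The segments leaving a junction use the opposite convention to the segment entering it. A segment leaving an origin carries $u_0$. A segment entering a junction with no outgoing edges carries a terminal label.

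(R3) There are $2^{11}$ tallies on $H$. Each comes with a function $\omega$ on its set $V$ which takes equal values at the two ends of every level edge. A value of $\omega$ is a letter of $\Sigma$, a flagged letter of $\Sigma$, or a dummy symbol. Each junction $x$ with outgoing edges selects one of the tallies. Let $r_1,\dots,r_n$ be the cells of the incoming segment, listed from $r_0=x$. In the selected tally $p(x)$ is undefined, $\sigma(x)=d_0$, and $p(r_i)=r_{i-1}$. The value $\sigma(r_i)$ is the first or the second digit of the letter of $\delta$ at $r_i$, according as the label begins or ends at $r_1$. The value $\omega(r_i)$ is the letter of $\Sigma$ at $r_i$, flagged exactly when $i=n$.

(R4) Let $s\in\{a,b\}$ and let $u'$ be the label of the segment leaving $x$ through $xs$. On an initial part of this segment, the function $\omega$ of the tally selected by $x$ spells a sequence of unflagged letters followed by a flagged one. Read in the direction in which $u'$ is written, these letters form a label $u$ with $u\to_su'$.

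(R5) There is a function $y:H\to\{0,1\}$. If the segment entering a junction $x$ has a final label, then $y(xa)+y(xb)=1$ and $y$ is constant on each of the two segments leaving $x$. Moreover, in each tally, $y$ takes equal values at the ends of every level edge on which $\omega$ is a flagged letter of a final label.

We need these conditions only on finite segments, where they can be enforced by local rules. Let each cell also record the direction of writing, the tallies selected at the two ends of its segment, the letter $s$ of (R4), whether the preceding label is final, and the states of finite automata which check (R2) and (R4). Everything apart from $y$ is then a labelling by a finite alphabet with finitely many forbidden patterns. We write the rules in (R5) as products of the indicator of a pattern with $y(v)-y(w)$ or with $y(xa)+y(xb)-1$. The distinguished unknown is the indicator of the origins.

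{\it There is no periodic solution.} Suppose that there is one, invariant under a finite-index normal subgroup $N$, and fix an origin $o$. The vertices reached from $o$ along marked edges form a tree. If it contains both $v$ and $gv$ with $g\in N$, then following incoming edges backwards gives $go=o$, so that $g=e$. The tree is therefore finite, and its segments are the nodes of a labelled tree.

Suppose that a segment with a correct label of length $n$ enters a junction $x$ with outgoing edges. The three segments at $x$ extend to geodesic rays from $x$, so that for $i\leq n$ their $i$th cells, when present, lie in $xO_i$. After translation by $x^{-1}$ the selected tally displays $d^{(n)}$. By Lemma~\ref{L-tally}(2), $\omega$ is constant on $xO_i$ for each $i\le n$. Hence the word $u$ in (R4) is the incoming label, and the node is valid.

By Lemma~\ref{L-tree}(2) we may take the incoming label to be correct and final. Both outgoing segments then have $n$ cells. Their last cells are joined by level edges in $xO_n$, on which $\omega$ is a flagged letter of a final label. By (R5) we get $y(xa)=y(xb)$ as well as $y(xa)+y(xb)=1$, a contradiction.

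{\it There is a twisted solution.} Given $n>n_0$, draw the tree of Lemma~\ref{L-tree}(1) in $H$ with its origin at $e$, letting the $s$-child at a junction $x$ run along $xs,xs^2,\dots$. This drawing is isometric. If a junction $x$ with outgoing edges is entered by a segment with $n_x$ cells, place at $x$ a translate of the tally from Lemma~\ref{L-tally}(1) which displays $d^{(n_x)}$ along that segment. Define $\omega$ on $xH_i$ to be the value prescribed at $r_i$ when $1\le i\le n_x$, and the dummy symbol otherwise.

Suppose that the sets placed at $x$ and $x'$ meet or are adjacent, with $n_x\ge n_{x'}$. Then $d(x,x')\le8n_x+1$. Segments which share a junction differ in length by at most one, so a path from $x$ through ten segments has length at least $10n_x-35>8n_x+1$. Thus $x$ and $x'$ are fewer than ten segments apart. Each junction therefore conflicts with fewer than $2^{11}$ others. We can consequently distribute the pieces among $2^{11}$ tallies so that no two pieces in the same tally meet or are adjacent. These finitely supported scalar data satisfy (R1)--(R4) exactly.

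Let $x$ be the junction entered by the final label. Put $y=Q_0$ on $xH_n$ and at $xa,\dots,xa^n$, put
\[
y(xb^i)=Q_{\theta_i},\qquad\theta_i=\frac\pi2\cdot\frac{n-i}{n-1}\qquad(1\le i\le n),
\]
and put $y=0$ elsewhere. Then (R5) holds to within $O(1/n)$. Two values $y(xb^i)$ and $y(xb^j)$ with $|i-j|\le R$ differ by $O(R/n)$. If $xb^i$ is within distance $R$ of $xH_n$ or of some $xa^j$, then $i\ge n-R$ or $i\le R$, and so $y(xb^i)$ commutes with $Q_0$ up to $O(R/n)$. Letting $n\to\infty$ we obtain a twisted solution.
\end{proof}

\section{Finitely presented groups}\label{S-fp}

\begin{theorem}\label{T-embedding}
Let $G$ be a residually finite group containing a one-ended finitely presented subgroup which either is not large or has word problem solvable in time $2^{O(n)}$. Then there are free actions of $G$ on Cantor sets $X$ and $Z$ such that $G\curvearrowright Z$ is residually finite, $G\curvearrowright X$ is not, and $C(X)\rtimes_\lambda G$ embeds unitally into $M_2(C(Z)\rtimes_\lambda G)$.
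\end{theorem}

\begin{proof}
If the subgroup is not large, apply Proposition~\ref{P-notlarge}. Otherwise apply Proposition~\ref{P-large} to a finite-index subgroup of it which maps onto $F_2$. In either case Proposition~\ref{P-twist} gives an equivariant embedding $C(X)\to M_2(C(Z))$, and this induces an embedding of reduced crossed products.
\end{proof}

For these groups, then, no property of the crossed product which passes to subalgebras and matrix algebras can characterize residual finiteness of the action. It remains to deal with groups which are not residually finite.

\begin{lemma}\label{L-nonrf}
If $(*)$ holds for all actions of $G$ on the Cantor set, then $G$ is residually finite.
\end{lemma}

\begin{proof}
We may assume that $G$ is infinite. The trivial action shows that $A=C^*_\lambda(G)$ is MF. Let $G^+$ be the one-point compactification of $G$ with the translation action. The regular representation associated with the dense orbit $G$ identifies $C(G^+)\rtimes_\lambda G$ with $A+\cK(\ell^2(G))$. We claim that this algebra is MF.

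Embed $A$ unitally into a norm ultraproduct of algebras $M_{k_n}$, and then into the ultraproduct $B$ of the algebras $M_{k_n}\otimes M_n$. The algebra $B$ acts faithfully on the ultraproduct of the Hilbert spaces $\Cb^{k_n}\otimes\Cb^n$, and it contains all rank-one operators on that space. There is a separable $A$-invariant subspace $\cH$ on which $A$ acts faithfully with infinite multiplicity. Restriction to $\cH$ is injective on the separable subalgebra $A+\cK(\cH)$ of $B$, so its image is MF. By Voiculescu's theorem \cite{Voi}, any two faithful unital representations of $A$ on separable Hilbert spaces whose ranges contain no nonzero compact operators are unitarily equivalent modulo compact operators. The image is thus isomorphic to $A+\cK(\ell^2(G))$, proving the claim.

The product of $G^+$ with a Cantor set carrying the trivial action therefore has an MF crossed product. By $(*)$ it is residually finite, and hence so is $G\curvearrowright G^+$. Let $s\ne e$. Since $e$ and $s$ are isolated in $G^+$, a sufficiently good model $\zeta:E\to G^+$ has a point $z$ with $\zeta(z)=e$ and $\zeta(sz)=s$. Then $s$ acts nontrivially on $E$.
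\end{proof}

\begin{theorem}\label{T-main}
Let $G$ be a finitely presented group which either is not large or has word problem solvable in time $2^{O(n)}$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is virtually free,
\item an action of $G$ on a compact metrizable space is residually finite if and only if its reduced crossed product is MF,
\item an action of $G$ on the Cantor set is residually finite if and only if its reduced crossed product is MF.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is contained in Theorem~\ref{T-vf}, and (2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Lemma~\ref{L-nonrf}, $G$ is residually finite. Suppose that it is not virtually free. We check that Theorem~\ref{T-embedding} applies.

By Dunwoody's theorem \cite{Dun}, $G$ is the fundamental group of a finite graph of groups with finite edge groups and finitely presented vertex groups having at most one end. Some vertex group is one-ended, as otherwise $G$ would be virtually free. If the word problem of $G$ is solvable in time $2^{O(n)}$ then the same is true of this subgroup.

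Suppose instead that $G$ is not large. A finitely generated group with infinitely many ends splits over a finite subgroup by Stallings' theorem. If it is residually finite, then replacing the vertex groups by their images in a sufficiently large finite quotient maps it onto a virtually free group which is not virtually cyclic, so it is large. Hence $G$ itself is one-ended.

Take $X$ and $Z$ from Theorem~\ref{T-embedding}. By (3), $C(Z)\rtimes_\lambda G$ is MF, and therefore so is $C(X)\rtimes_\lambda G$. This contradicts (3), since $G\curvearrowright X$ is not residually finite.
\end{proof}

\begin{corollary}
Let $G$ be as in Theorem~\ref{T-embedding}, and suppose that $G$ is exact and $C^*_\lambda(G)$ is MF. Then $G$ has a free action on the Cantor set which is not residually finite but whose reduced crossed product is MF.
\end{corollary}

\begin{proof}
The algebra $C(Z)\rtimes_\lambda G$ is MF by the result quoted at the start of the proof of Lemma~\ref{L-MF}.
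\end{proof}

The corollary applies for example to fundamental groups of closed hyperbolic surfaces and $3$-manifolds, whose reduced $C^*$-algebras are MF by \cite{LM,MT}.

\begin{problem}\label{Q-fp}
Does Theorem~\ref{T-main} hold for every finitely presented group? By the above, a counterexample would be residually finite, and each of its one-ended finitely presented subgroups would be large and have a word problem not solvable in time $2^{O(n)}$. We know of no finitely presented group with these properties other than the virtually free ones. The time bound was used only to compute the words $d^{(n)}$ in Lemma~\ref{L-tally}.
\end{problem}

\section{Infinitely presented groups}\label{S-exotic}

We finish by showing that $(*)$ does not characterize virtual freeness among finitely generated groups. The examples are direct limits of virtually free groups, like the amenable lacunary hyperbolic groups of Olshanskii, Osin, and Sapir \cite{OOS}. At each stage we preserve a finite quotient which realizes one more transition system.

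\begin{theorem}\label{T-exotic}
Let $L$ be a finitely generated group with an infinite locally finite normal subgroup whose quotient is virtually free. Then there are continuum many pairwise nonisomorphic finitely generated groups $G$, each mapping onto $L$ with locally finite kernel, such that the three conditions in Theorem~\ref{T-vf} are equivalent for every action of $G$ on a compact metrizable space. None of these groups is virtually free.
\end{theorem}

\begin{proof}
Write $L=F/K$ with $F$ free of finite rank $r$. The virtually free quotient of $L$ is the fundamental group of a finite graph of finite groups, so $L$ is the fundamental group of a finite graph of locally finite groups. Exhaust the edge and vertex groups compatibly by finite subgroups. This expresses $L$ as a direct limit of virtually free groups. Lift the generators of $L$ to one stage and pass to the subgroups which they generate. We obtain normal subgroups $K_1\subseteq K_2\subseteq\cdots$ of $F$ with union $K$ such that each $F/K_n$ is virtually free.

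Enumerate the transition systems with $r$ relations, up to isomorphism, as $\cT_1,\cT_2,\dots$. We choose finite-index normal subgroups $F=N_0\supseteq N_1\supseteq\cdots$ recursively. Given $N_{n-1}$, put $J_n=K_n\cap N_{n-1}$. The group $F/J_n$ embeds into $F/K_n\times F/N_{n-1}$, so it is virtually free and in particular residually finite. We can therefore choose $N_n$ with $J_n\subseteq N_n\subseteq N_{n-1}$ such that
\begin{enumerate}
\item[(a)] if $F/J_n$ realizes $\cT_n$ then so does $F/N_n$,
\item[(b)] every element of $N_n$ of length at most $n$ lies in $J_n$.
\end{enumerate}
The subgroups $J_n$ increase. Their union $J$ lies in every $N_n$, and by (b) it equals $\bigcap_nN_n$. Thus $G=F/J$ is residually finite. Each $K_n/J_n$ is finite, so the kernel $K/J$ of $G\to L$ is locally finite. Hence $G$ has an infinite locally finite normal subgroup with virtually free quotient. In particular $G$ is not virtually free, and by Lemma~\ref{L-MF} its residually finite actions have MF crossed products.

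Suppose that $C(X)\rtimes_\lambda G$ is stably finite. A given $\cT(x_0,\varepsilon)$ is isomorphic to some $\cT_n$. By Proposition~\ref{P-cover} and Lemma~\ref{L-transition} it is realized by $F/J_n$. By (a) it is realized by $F/N_n$, and hence by $G$. So the action is residually finite by Lemma~\ref{L-transition}.

It remains to count the groups. At stage $n$ the group $K/J_n$ is infinite, since $L$ is not virtually free. Having chosen $N_n$, we can therefore pick $w\in(K\cap N_n)\setminus J_n$. One option is to keep $N_n$ and discard some of the later $K_i$ so that $w\in K_{n+1}$, which forces $w\in J$. Another is to shrink $N_n$, still containing $J_n$, so that $w\notin N_n$, which forces $w\notin J$. These choices produce continuum many subgroups $J$. Only countably many of them can give any one isomorphism class of quotients.
\end{proof}

Taking $L=(\Zb/2\Zb)\wr\Zb$ gives elementary amenable examples, and taking $L=(\Zb/2\Zb)\wr F_2$ gives nonamenable ones.

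\end{document}
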